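\documentclass[jmp,amsmath,amssymb,preprint,11pt]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{bm}

\newcommand{\e}{\text{e}}
\newcommand{\de}{\text{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\su}{\mathfrak{su}(2)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Cancelling Noise Effects on the Wilczek-Zee Geometric Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A non-abelian holonomy changes when noise deforms its loop in parameter space. For spin-3/2 nuclear quadrupole resonance in a precessing field, Aguilar, Chryssomalakos and Guzm\'an-Gonz\'alez computed this change to first order and found an anomalously large response to the harmonic $m=2$. We obtain the second order for every half-integer spin $j\geq 3/2$, with a remainder uniform in the noise frequency, and then show that the whole effect can be removed. Given any gate in $SU(2)$ and any $M$ and $p$, there is a uniformly precessing, smoothly nutating field that implements the gate with error $O(\epsilon^{p+1})$ for all noise of amplitude $\epsilon$ made of harmonics $m\leq M$. This holds exactly when the noise does not include rigid rotations of the apparatus. We also find the price of first-order protection. For noise in the polar angle, the shortest protected loop of increasing azimuth has length $2\pi M/(j+\frac12)+O(1)$, whatever the gate. The $m=2$ anomaly corresponds to the case of equality in the lower bound.
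\end{abstract}

\maketitle

\section{Introduction}

\noindent
A degenerate energy level carried slowly around a loop of parameters comes back rotated by a unitary matrix, its Wilczek-Zee holonomy~\cite{WZ,Zee}. Such matrices can serve as logical gates~\cite{ZR}. They ignore errors in the timing of the loop, but they respond to errors in its shape.

Work on this response divides into estimating it and reducing it. Estimates were given in~\cite{DP,ACG16} for Berry's phase and in~\cite{Sol04,Sol12,SEG} for degenerate levels. Our starting point is the analysis by Aguilar, Chryssomalakos and Guzm\'an-Gonz\'alez~\cite{ACG} of a spin-3/2 quadrupole in a precessing field with a fluctuating polar angle. They found that, to first order, precession on the equator is blind to every noise harmonic except $m=2$, whose effect peaks precisely there. The obvious way of avoiding noise therefore fails. They left the second order open, and considered circles only.

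Reductions of the response are known in several forms. Toponomic gates~\cite{Topo} are exactly insensitive to perturbations of a sequence of rotations, but they need anticoherent subspaces, and a given subspace supplies a discrete set of gates. The architecture of~\cite{Wassner} places loops where the curvature is small, which diminishes errors without cancelling them. Doubly geometric control~\cite{Dong} corrects non-adiabatic gates built on abelian phases. For driven gates, quasi-static errors can be cancelled to any order~\cite{BHC,LK,KLV}, and time-dependent ones are analyzed with filter functions~\cite{Green,PV}. Hao and Bukov~\cite{HB} recently gave Lie-algebraic criteria for the existence of robust gates, using groups that record a gate together with its response. We use the same device. There are also lower bounds on the duration of robust pulses~\cite{ZD,BG}, and on the length or curvature flux needed for a noiseless holonomy~\cite{Son,IG}.

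To our knowledge, these works do not settle the following three questions, which we answer here.

(i) \emph{What happens beyond first order and beyond spin 3/2?} The resonance on the equator occurs at $m=j+\frac12$. At second order the zeros found in~\cite{ACG} are lifted for all other $m\neq1$, by an amount that does not decay with frequency.

(ii) \emph{Can the shape of the loop remove the noise, for an arbitrary gate?} It can, to any prescribed order, and for all noise in a prescribed finite set of harmonics at once. The only obstruction is a rigid rotation (Theorem~\ref{thm:main}).

(iii) \emph{At what cost?} At first order we determine the minimal length up to an additive constant (Theorems~\ref{thm:lower} and~\ref{thm:upper}). We also show that an angular speed proportional to the highest noise frequency suffices (Theorem~\ref{thm:speed}).

Section~\ref{sec:WZ} collects the formulas for the holonomy and its variation. Section~\ref{sec:noise} treats the second order and explains the resonance. Section~\ref{sec:immune} constructs the protected loops and extends the construction to other hamiltonians. Section~\ref{sec:concl} discusses what remains open.

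\section{Wilczek-Zee holonomies and their variation}
\label{sec:WZ}

\noindent
Let $H=\mu(\mathbf{B}\cdot\mathbf{J})^2$, with half-integer spin $j\geq 3/2$, and put
\begin{equation}
\kappa=j+\tfrac12,\qquad \gamma=\tfrac12(\kappa^2-1).
\end{equation}
The field direction $\n$ has spherical coordinates $(\Theta,\Phi)$ and unit coordinate vectors $\mathbf{e}_\Theta$, $\mathbf{e}_\Phi$. We follow the doublet with projections $\pm\frac12$ along $\n$. Throughout, we work in the adiabatic limit and drop the dynamical phase, which is common to both states.

On the span of $|\pm\frac12\rangle$ the operators $J_{1,2}$ project to $\kappa\sigma_{1,2}/2$. In the basis $\e^{-i\Phi J_3}\e^{-i\Theta J_2}|\pm\frac12\rangle$ the connection is therefore~\cite{Zee}
\begin{equation}
\label{AE}
A_E=\tfrac{\kappa}{2}\sigma_2\,\de\Theta+\tfrac12(\cos\Theta\,\sigma_3-\kappa\sin\Theta\,\sigma_1)\,\de\Phi .
\end{equation}
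The matrix $r=\e^{-i\Phi\sigma_3/2}\e^{-i\Theta\sigma_2/2}$ conjugates $\sigma_1,\sigma_2,\sigma_3$ into $\mathbf{e}_\Theta\cdot\bs$, $\mathbf{e}_\Phi\cdot\bs$, $\n\cdot\bs$, and $ir^{-1}\de r$ is the value of~(\ref{AE}) at $\kappa=1$. Multiplying the state components by $r$ gives a form valid on the whole sphere,
\begin{equation}
\label{A}
A=\tfrac12(\kappa-1)(\n\times\de\n)\cdot\bs,\qquad \dot U=iA(\dot\n)U,\qquad U(0)=1 .
\end{equation}
Connections of this type also describe one sphere rolling on another~\cite{KE,RB}.

Define the transported unit vectors $\N$, $\E$ by $\N\cdot\bs=U^{-1}(\n\cdot\bs)U$ and $\E\cdot\bs=U^{-1}(\mathbf{e}_\Theta\cdot\bs)U$. For any vector $\mathbf{v}$,
\begin{equation}
\label{comm}
-i[A,\mathbf{v}\cdot\bs]=(\kappa-1)\big((\n\times\de\n)\times\mathbf{v}\big)\cdot\bs .
\end{equation}
Taking $\mathbf{v}=\n$ gives $\dot\N\cdot\bs=\kappa\,U^{-1}(\dot\n\cdot\bs)U$, so that
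\begin{equation}
\label{speed}
|\dot\N|=\kappa\,|\dot\n| .
\end{equation}

Now let the path depend on a parameter $\epsilon$, with its initial point fixed. Write $A_\epsilon=A(\partial_\epsilon\n)$ and $A_t=A(\dot\n)$. The $t$-derivative of $U^{-1}(\partial_\epsilon-iA_\epsilon)U$ is $iU^{-1}FU$, where
\[
F=\partial_\epsilon A_t-\partial_tA_\epsilon-i[A_\epsilon,A_t]
=\big(\kappa-1+\tfrac12(\kappa-1)^2\big)(\partial_\epsilon\n\times\dot\n)\cdot\bs .
\]
The coefficient equals $\gamma$, and $\partial_\epsilon\n\times\dot\n$ is parallel to $\n$. Hence, exactly in $\epsilon$,
\begin{equation}
\label{var}
U^{-1}(\partial_\epsilon-iA_\epsilon)U=i\,\Y(t)\cdot\bs,\qquad
\Y(t)=\gamma\int_0^t \big(\n\cdot(\partial_\epsilon\n\times\dot\n)\big)\,\N\,\de t' .
\end{equation}
If the final point is also fixed, $A_\epsilon$ vanishes there, and $\Y$ gives the variation of the holonomy.

\section{Nuclear quadrupole resonance in a noisy field}
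\label{sec:noise}

\subsection{Quantifying immunity to noise}

\noindent
Fix a zone $\Theta_-<\Theta<\Theta_+$ of the sphere, with $0\leq\Theta_-<\Theta_+\leq\pi$, and a base point $\n_0=(\Theta_0,0)$ in it. Loops are smooth, lie in the zone, and are traversed for $0\leq t\leq2\pi$. A loop is \emph{forward} if $\dot\Phi>0$. It is a \emph{uniform precession} with $w$ turns if $\Phi=wt$, the nutation $\Theta(t)$ being arbitrary.

A \emph{noise model} is a smooth family of distortions $\Psi(\n,x)\in S^2$, for small $x\in\mathbb{R}^d$, with $\Psi(\n,0)=\n$. We assume that the vector field $\bxi_x=\partial_\epsilon\Psi(\n,\epsilon x)|_{\epsilon=0}$ is not identically zero for any $x\neq0$. The main examples are:
\begin{enumerate}
\item \emph{polar noise}, $\Theta\mapsto\Theta+x$, which is the model of~\cite{ACG};
\item a \emph{stray field}, $\n\mapsto(\n+\mathbf{x})/|\n+\mathbf{x}|$;
\item \emph{anisotropy} of the coils, $\n\mapsto(\n+x\n)/|\n+x\n|$, with $x$ a symmetric traceless matrix.
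\end{enumerate}
A realization $x(t)$ turns a loop $C$ into the curve $\Psi(\n(t),x(t))$. Following~\cite{ACG}, we join its ends to $\n_0$, using the arcs $s\mapsto\Psi(\n_0,sx(t))$, $0\leq s\leq1$, at $t=0$ and $t=2\pi$. The resulting holonomy is denoted $U[C,x]$, and $U[C]=U[C,0]$. The arcs cancel when loops are concatenated, so noisy holonomies multiply.

Let $V$ be a space of real functions of $t$. We call $C$ \emph{$(V,p)$-immune} if
\begin{equation}
U[C,\epsilon x]=U[C]+O(\epsilon^{p+1})\qquad\text{for every }x\in V^d .
\end{equation}
This holds realization by realization, so no noise statistics enter. We write $V_M$ for the trigonometric polynomials of degree at most $M$.

Put $U[C,\epsilon x]=U[C]\exp\big(i(\epsilon\bL_1+\epsilon^2\bL_2+\cdots)\cdot\bs\big)$. The length of the vector in the exponent is the distance on $SU(2)$ used in~\cite{ACG}. On the closing arcs $\partial_\epsilon\n$ is parallel to the velocity, so they add nothing to the integral in~(\ref{var}), and
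\begin{equation}
\label{L1}
\bL_1[x]=\gamma\int_0^{2\pi}\big(\n\cdot(\bxi_{x(t)}\times\dot\n)\big)\,\N\,\de t .
\end{equation}
For polar noise $x=\theta(t)$ this reads
\begin{equation}
\label{L1polar}
\bL_1[\theta]=\gamma\int_0^{2\pi}\theta\,\sin\Theta\,\dot\Phi\,\N\,\de t .
\end{equation}

\subsection{Polar noise beyond first order}

\noindent
For polar noise, $\partial_\epsilon\n=\theta\,\mathbf{e}_\Theta$ and $\partial_\epsilon\mathbf{e}_\Theta=-\theta\,\n$. Equations~(\ref{comm}) and~(\ref{var}) then give the closed system
\begin{equation}
\label{flow}
\begin{gathered}
\partial_\epsilon\N=\kappa\theta\,\E+2\Y\times\N,\qquad
\partial_\epsilon\E=-\kappa\theta\,\N+2\Y\times\E,\\
\Y(t)=\gamma\int_0^t\theta\sin(\Theta+\epsilon\theta)\,\dot\Phi\,\N\,\de t' .
\end{gathered}
\end{equation}
No derivative of $\theta$ appears. By induction, the $k$-th $\epsilon$-derivative of the holonomy is bounded by $c_k\|\theta\|_\infty^k$, where $c_k$ depends only on $k$, $\kappa$ and $\int|\de\Phi|$. Truncation after $\bL_2$ thus leaves a remainder $O(\epsilon^3\|\theta\|_\infty^3)$, uniformly in the frequency content of $\theta$.

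Since $\Y(2\pi)=\bL_1+2\epsilon\bL_2+O(\epsilon^2)$, differentiating the last line of~(\ref{flow}) gives, for any loop,
\begin{equation}
\label{L2}
\bL_2=\frac{\gamma}{2}\int_0^{2\pi}\theta^2(\cos\Theta\,\N+\kappa\sin\Theta\,\E)\,\dot\Phi\,\de t+\int_0^{2\pi}\Y\times\dot\Y\,\de t ,
\end{equation}
with all quantities taken at $\epsilon=0$.

Consider the circle $\Theta=\Theta_0$, $\Phi=t$. Abbreviate $s=\sin\Theta_0$, $c=\cos\Theta_0$ and $\Omega=(c^2+\kappa^2s^2)^{1/2}$. By~(\ref{AE}), $\N$ and $\E$ rotate at the rate $\Omega$ about the fixed axis $(c\,\n_0-\kappa s\,\mathbf{e}_\Theta(\n_0))/\Omega$. We write vectors as pairs $(v^\perp,v^\parallel)\in\mathbb{C}\times\mathbb{R}$ relative to this axis. Then
\begin{equation}
\label{NE}
\N=(\kappa s\,\e^{i\Omega t},\,c)/\Omega,\qquad \E=(c\,\e^{i\Omega t},\,-\kappa s)/\Omega ,
\end{equation}
and $u\times v=\big(i(u^\parallel v^\perp-v^\parallel u^\perp),\ \operatorname{Im}(\overline{u^\perp}v^\perp)\big)$. Define
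\[
a=\frac{\gamma\kappa s^2}{\Omega},\qquad b=\frac{\gamma sc}{\Omega},\qquad
z(t)=\int_0^t\theta\,\e^{i\Omega t'}\de t',\qquad y(t)=\int_0^t\theta\,\de t' .
\]
We have $\Y=(az,by)$, so $\bL_1=(az(2\pi),by(2\pi))$, in agreement with~\cite{ACG} when $\kappa=2$. Equation~(\ref{L2}) becomes
\begin{equation}
\label{L2circle}
\begin{aligned}
\Lambda_2^\perp&=\kappa b\int_0^{2\pi}\theta^2\e^{i\Omega t}\de t+iab\int_0^{2\pi}(y\dot z-z\dot y)\,\de t,\\
\Lambda_2^\parallel&=\frac{\gamma(c^2-\kappa^2s^2)}{2\Omega}\int_0^{2\pi}\theta^2\de t+a^2\operatorname{Im}\int_0^{2\pi}\bar z\dot z\,\de t .
\end{aligned}
\end{equation}
This is the second-order correction left open in~\cite{ACG}.

On the equator, $\Omega=\kappa$, $a=\gamma$ and $b=0$. For $\theta=\sum_m\theta_m\e^{imt}$ we get $\bL_1=(2\pi\gamma\,\theta_{-\kappa},0)$, so the only resonant harmonic is $m=j+\frac12$. If it is absent, then $\operatorname{Im}\int\bar z\dot z\,\de t=2\pi\sum_m|\theta_m|^2/(\kappa+m)$. Pairing $m$ with $-m$, we find
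\begin{equation}
\label{L2eq}
\Lambda_2^\perp=0,\qquad \Lambda_2^\parallel=\pi\gamma\kappa\sum_{m\neq\pm\kappa}\frac{m^2-1}{\kappa^2-m^2}\,|\theta_m|^2 .
\end{equation}
The term $m=1$ vanishes, as it should, since it merely tilts the great circle. For spin 3/2 and $\theta=\cos(mt+\phi)$ with $m\geq3$, the gate moves by the distance
\[
\frac{3\pi}{2}\,\frac{m^2-1}{m^2-4}\,\epsilon^2+O(\epsilon^3),
\]
uniformly in $m$. The decay with frequency seen at first order in~\cite{ACG} does not persist at second order.

\subsection{Understanding the resonance}

\noindent
According to~(\ref{L1polar}), the response to a harmonic is a Fourier coefficient of $\N$, taken with a weight that is positive on forward loops. Low coefficients can vanish only if $\N$ oscillates often, and by~(\ref{speed}) this takes length. We make the argument quantitative by combining the Sturm-Hurwitz theorem~\cite{OT} with Crofton's formula~\cite{Santalo}, as in the integral-geometric proof of Fenchel's inequality. Crofton's formula states that the length of a curve on the unit sphere is $\pi$ times its mean number of intersections with a uniformly random great circle.

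For $G\in SU(2)$, let $\beta(G)\in[0,\pi]$ be the angle between $\n_0$ and its image under the rotation that $G$ represents.

\begin{theorem}
\label{thm:lower}
If a forward loop of length $L$ and holonomy $G$ is $(V_M,1)$-immune to polar noise, then
\begin{equation}
\label{lower}
\kappa L\geq2\pi(M+1)-\beta(G).
\end{equation}
Equality holds for the equator traversed uniformly $w$ times, with $M=\kappa w-1$.
\end{theorem}

\begin{pf}
For almost every unit vector $\mathbf{a}$, the function $f=\mathbf{a}\cdot\N$ has finitely many zeros, none of them at $0$ or $2\pi$. Suppose that it changes sign only at $t_1,\dots,t_k$, with $k\leq2M$. Let $\theta=\prod_i\sin\frac{t-t_i}{2}$, multiplied by $\sin\frac t2$ if $k$ is odd. Then $\theta\in V_M$ and $\theta f$ has constant sign. By~(\ref{L1polar}), $\mathbf{a}\cdot\bL_1[\theta]\neq0$, which contradicts immunity. So $f$ changes sign at least $2M+1$ times.

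Close the curve $\N$ with a shortest arc from $\N(2\pi)$ to $\N(0)=\n_0$. This arc has length $\beta(G)$, so the closed curve has length $\kappa L+\beta(G)$. Along it the number of sign changes is even, hence at least $2M+2$. Crofton's formula gives~(\ref{lower}).

On the $w$-fold equator $\N=(\e^{i\kappa wt},0)$. Thus $\beta=0$, $L=2\pi w$, and all harmonics below $\kappa w$ have zero response.
\end{pf}

For spin 3/2, every forward loop shorter than $5\pi/2$ must therefore respond to one of the harmonics $m=0,1,2$. The equator, with its resonance at $m=2$, postpones the first response as far as its length permits.

Parseval's identity applied to~(\ref{L1polar}) also gives the sum rule
\begin{equation}
\label{sumrule}
\sum_{m\in\mathbb{Z}}\big|\bL_1[\e^{imt}]\big|^2=2\pi\gamma^2\int_0^{2\pi}\sin^2\Theta\,\dot\Phi^2\,\de t .
\end{equation}
No forward loop is immune to all harmonics, so a cutoff $M$ is unavoidable.

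\section{Immune loops}
\label{sec:immune}

\noindent
We call a noise model \emph{non-rigid} if no $\bxi_x$ with $x\neq0$ has the form $\mathbf{c}\times\n$ on the zone, with $\mathbf{c}$ constant. The three examples above are non-rigid, even when they act together. Indeed, their fields are the gradients of $\Theta$, $\mathbf{x}\cdot\n$ and $\frac12\n\cdot x\n$, which are linearly independent, while $\mathbf{c}\times\n$ has nonzero curl unless $\mathbf{c}=0$.

\subsection{Static noise}

\noindent
A \emph{block} is a loop given by a smooth graph $\Theta(\Phi)$ over an integer number of turns, with $\Theta=\Theta_0$ near both ends. Blocks concatenate smoothly. Fix $p\geq1$, and let $g(B)$ be the Taylor polynomial of degree $p$, or \emph{jet}, of $U[B,x]$ for constant $x$.

The jets at $0$ of maps $\mathbb{R}^d\to SU(2)$ form a connected Lie group $\G$ under truncated multiplication. Its Lie algebra $\mathfrak{g}$ consists of the $\su$-valued polynomials of degree at most $p$. If $B_2B_1$ denotes $B_1$ followed by $B_2$, then $g(B_2B_1)=g(B_2)g(B_1)$.

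Let $W(B)\subset\mathfrak{g}$ be the space of all $g^{-1}\delta g$ produced by variations $\delta\Theta$ supported away from the ends of $B$. We call $B$ \emph{regular} if $W(B)=\mathfrak{g}$. By the inverse function theorem, a regular block belongs to a smooth family of blocks that is parametrized by their jets, these ranging over a neighborhood of $g(B)$.

\begin{lemma}
\label{lem}
For a non-rigid noise model and any integer $q\geq1$, every element of $\G$ is the jet of a regular block whose number of turns is a multiple of $q$.
\end{lemma}

\begin{pf}
\emph{Step 1: a maximal space of variations.} The product rule gives
\begin{equation}
\label{W}
W(B_2B_1)\supset W(B_1)+\Ad_{g(B_1)}^{-1}W(B_2).
\end{equation}
Choose $B_*$ so that $W=W(B_*)$ has the largest possible dimension. Taking $B_1=B_*$ in~(\ref{W}) gives $\Ad_{g(B_*)}^{-1}W(B)\subset W$ for every $B$. The case $B=B_*$ shows that $\Ad_{g(B_*)}$ preserves $W$, and so $W(B)\subset W$ for every $B$. Taking $B_2=B_*$ now shows that every $\Ad_{g(B)}$ preserves $W$. Differentiating this statement along the variations of $B_*$ gives $[W,W]\subset W$.

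\emph{Step 2: $W=\mathfrak{g}$.} Apply~(\ref{var}) to the distorted block, at fixed $x$:
\[
U^{-1}\delta U=i\gamma\int\delta\Theta\,\sin\Theta\;\mathbf{Q}_x\cdot\bs\;\de\Phi,\qquad \mathbf{Q}_x=D_x\N_x .
\]
Here $D_x$ is the Jacobian determinant of $\Psi(\cdot,x)$, and $\N_x$ is the transported direction along the distorted curve. Since $\delta\Theta$ is arbitrary, the jet of $i\mathbf{Q}_x(\Phi)\cdot\bs$ lies in $W$, for every block and every $\Phi$. By~(\ref{speed}), the constant terms $\N(\Phi)$ are not all parallel, so they generate $\su$. Every element of $\su$ is thus the constant term of some element of $W$.

Consider the elements of $W$ with zero constant term. Their linear terms form a subspace of $\su\otimes(\mathbb{R}^d)^*$ that is invariant under the adjoint action. That action on $\su$ is absolutely irreducible, so the subspace is $\su\otimes Z$ for some $Z\subset(\mathbb{R}^d)^*$.

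Suppose that $Z$ is proper, and take $x\neq0$ annihilated by $Z$. The derivative along $x$ of an element of $W$ is then a linear function $T$ of its constant term. As $W$ is a subalgebra, $T$ is a derivation of $\su$, that is, an antisymmetric map of $\mathbb{R}^3$. At $\epsilon=0$ we therefore have $\partial_\epsilon\mathbf{Q}_{\epsilon x}=T\mathbf{Q}_0$, for every block and every $\Phi$. This implies, successively,
\[
\partial_\epsilon|\mathbf{Q}_{\epsilon x}|=0,\qquad
\partial_\epsilon\N_{\epsilon x}=T\N,\qquad
\partial_\epsilon|\partial_\Phi\N_{\epsilon x}|=0 .
\]
By~(\ref{speed}), the distortion preserves, to first order, the length of every vector tangent to a block. Blocks pass through every point of the zone with every slope. Hence $\bxi_x$ is a Killing field, and so equals some $\mathbf{c}\times\n$. This contradicts non-rigidity.

Thus $W$ contains elements with zero constant term and arbitrary linear term. Because $[\su,\su]=\su$, sums of their iterated brackets have arbitrary lowest-order terms in each degree up to $p$. So $W=\mathfrak{g}$, and $B_*$ is regular.

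\emph{Step 3: all jets are reached.} Let $S\subset\G$ be the set of jets of regular blocks whose number of turns is a multiple of $q$. It is open, and by~(\ref{W}) it is closed under products and contains $g(B_*^q)$. We show, by induction on $p\geq0$, that any nonempty open subsemigroup $S$ of $\G$ equals $\G$ (compare~\cite{BJKS}). Since $\G$ is connected, it suffices to show that $1\in S$.

For $p=0$ the group is compact. Given $g\in S$, there are arbitrarily large $k$ with $g^{1-k}$ so close to $g$ that it lies in $S$. Then $1=g^{1-k}g^{k-1}\in S$.

For $p\geq1$, the induction hypothesis says that $S$ maps onto the jets of degree $p-1$. The kernel of this truncation is the abelian group of elements $1+v$, with $v\in\mathfrak{g}$ homogeneous of degree $p$. So $S$ contains a ball of the kernel, with center $v$ and radius $\rho$, say. Taking products, it contains the ball with center $kv$ and radius $k\rho$, for every $k\geq1$. Choose $g_l^\pm\in S$ with truncations $\pm i\sigma_l$, for $l=1,2,3$, and write $g_l^+g_l^-=1+v_l$. Since $\sum_l\sigma_lv\sigma_l=-v$,
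\[
\prod_{l=1}^3g_l^+(1+kv)g_l^-=1-kv+\sum_lv_l\ \in S .
\]
For large $k$ the inverse of this element lies in the ball with center $kv$. Hence $1\in S$.
\end{pf}

\subsection{Time-dependent noise}

\noindent
Lemma~\ref{lem} lets a short block apply any prescribed polynomial function of the instantaneous noise. We use finitely many such blocks to compensate everything that accumulates between them.

\begin{theorem}
\label{thm:main}
Let $p\geq1$, and let $V$ be a finite-dimensional space of real-analytic functions on $[0,2\pi]$ that contains the constants, for example $V_M$.

(a) If the noise model is non-rigid, every $G\in SU(2)$ is the holonomy of a $(V,p)$-immune uniform precession.

(b) If $\bxi_x=\mathbf{c}\times\n$ for some $x\neq0$, the holonomy of any $(V,1)$-immune loop commutes with $(\mathbf{c}_\parallel+\kappa\mathbf{c}_\perp)\cdot\bs\neq0$, where the components are taken relative to $\n_0$.
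\end{theorem}

\begin{pf}
(a) Let $\hat\G$ be the group of jets of degree $p$ of maps $V^d\to SU(2)$. For $g\in\G$, let $g^t\in\hat\G$ be the jet of $x\mapsto g(x(t))$. We need a loop whose jet in $\hat\G$ is the constant $G$.

\emph{Step 1: instantaneous blocks.} We claim that there are times $0<t_1<\dots<t_r<2\pi$ for which the map
\begin{equation}
\label{Pi0}
\G^r\to\hat\G,\qquad(g_1,\dots,g_r)\mapsto g_r^{t_r}\cdots g_1^{t_1}
\end{equation}
takes the value $G$ at a point where it is a submersion.

The Lie algebra of $\hat\G$ is generated by the elements $X=v$ and $X=v\,\ell(x)$, with $v\in\su$ and $\ell$ a linear functional on $V^d$. Their one-parameter subgroups therefore generate the connected group $\hat\G$. Their conjugates span an ideal containing the generators, so we can choose a basis of the form $\Ad_{h_k}X_k$. The map
\[
(s_k)\mapsto G\prod_kh_k\,\e^{s_kX_k}h_k^{-1}
\]
is a local diffeomorphism at $0$. Expanding $G$ and the $h_k^{\pm1}$, we may write it as a finite product of factors $\e^{sX}$.

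Give these factors disjoint time intervals, in the order in which they act. A nonzero analytic function cannot vanish on an interval. Hence each $\ell$ can be written as $\sum_i\alpha_i\cdot x(\tau_i)$, with finitely many times $\tau_i$ in the assigned interval. Then
\[
\e^{sv\ell(x)}=\prod_i\e^{sv\,\alpha_i\cdot x(\tau_i)}
\]
holds exactly, because the factors commute. Our local diffeomorphism thus factors through a map~(\ref{Pi0}), which proves the claim.

\emph{Step 2: drifts.} Let $D_0,\dots,D_r\in\hat\G$ have constant term $1$. We claim that
\begin{equation}
\label{PiD}
(g_1,\dots,g_r)\mapsto D_r\,g_r^{t_r}D_{r-1}\cdots D_1\,g_1^{t_1}D_0
\end{equation}
also takes the value $G$ at a point where it is a submersion. The rescaling $x\mapsto\lambda x$, $\lambda>0$, induces automorphisms of $\G$ and $\hat\G$ that fix $G$ and commute with $g\mapsto g^t$. As $\lambda\to0$, the rescaled $D_i$ tend to $1$. For small $\lambda$, the claim for the rescaled $D_i$ follows from Step~1 and the implicit function theorem. Undoing the rescaling proves it for the original ones.

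\emph{Step 3: finite duration.} By Lemma~\ref{lem} there is an \emph{idle} block with jet $1\in\G$; let it have $q$ turns. Divide $[0,2\pi]$ into $K$ slots of duration $h=2\pi/K$, and run the idle block in each.

The jet in $\hat\G$ of a block $B$ run during $[t,t+h]$ depends smoothly on $(t,h)$, and equals $g(B)^t$ at $h=0$. Each slot therefore contributes $1+O(1/K)$, uniformly. The $r+1$ products of slots separated by the times $t_i$ stay bounded as $K\to\infty$. Along a subsequence they converge to elements $D_0,\dots,D_r$ with constant term $1$.

Take the point $(g_1,\dots,g_r)$ supplied by Step~2 for these $D_i$. By Lemma~\ref{lem}, each $g_i$ is the jet of a regular block with $\nu_iq$ turns, for some integer $\nu_i$. Let this block, or a nearby member of its family, replace $\nu_i$ consecutive slots starting with the one that contains $t_i$. The result is a smooth uniform precession with $Kq$ turns. Only a bounded number of slots has been replaced, so the limits $D_i$ are unchanged.

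As a function of the jets of the $r$ inserted blocks, the jet of the whole loop converges in $C^1$ to~(\ref{PiD}). The limit is a submersion with value $G$. For large $K$ in the subsequence, the value $G$ is therefore attained exactly.

(b) Take $x$ constant. By~(\ref{L1}), the first-order effect is that of a rotation by $\epsilon\mathbf{c}$. By~(\ref{A}), this rotation conjugates the holonomy $G$ by $\e^{-i\epsilon\mathbf{c}\cdot\bs/2}$. The initial closing arc contributes $1+\frac{i\epsilon}{2}(\kappa-1)\mathbf{c}_\perp\cdot\bs+O(\epsilon^2)$, and the final arc its inverse. Altogether,
\[
U[C,\epsilon x]=G-\tfrac{i\epsilon}{2}\big[(\mathbf{c}_\parallel+\kappa\mathbf{c}_\perp)\cdot\bs,\,G\big]+O(\epsilon^2),
\]
and immunity forces the commutator to vanish.
\end{pf}

The zone can be arbitrarily narrow, so the nutation can have arbitrarily small amplitude.

The theorem also covers noise that is neither periodic nor band-limited. Let $V$ be the polynomials of degree less than $k$. Let $x(t)=\epsilon f(\omega t)$, where $\omega\leq1$ and $f$ has bounded derivatives up to order $k$. Then $x$ is within $O(\epsilon\omega^k)$ of $V^d$ in the $C^1$ norm, in which the holonomy is locally Lipschitz. A single loop therefore achieves the error
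\begin{equation}
O(\epsilon^{p+1}+\epsilon\,\omega^k),
\end{equation}
for any prescribed $p$ and $k$.

\subsection{The length of an immune loop}

\noindent
We now show that the bound~(\ref{lower}) is attained, up to an additive constant, for every gate. Here the zone is the sphere minus its poles.

\begin{theorem}
\label{thm:upper}
Let $L_M(G)$ be the infimum of the lengths of the forward loops that have holonomy $G$ and are $(V_M,1)$-immune to polar noise. There is a constant $C_1$, independent of $M$, such that
\begin{equation}
\frac{2\pi M+\pi}{\kappa}\ \leq\ L_M(G)\ \leq\ \frac{2\pi M}{\kappa}+C_1 .
\end{equation}
\end{theorem}

\begin{pf}
The lower bound follows from Theorem~\ref{thm:lower}. For the upper bound put $w=\lfloor M/\kappa\rfloor+1$ and $\lambda=\kappa w>M$.

\emph{Step 1: the loop.} It consists of an entry, $w$ turns of the equator, and an exit. The entry is a block followed by a fixed forward arc from $\n_0$ to the equator. The exit is a fixed forward arc back to $\n_0$, followed by a block. Both arcs have constant $\Theta$ near their ends.

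For $p=1$, a jet records the holonomy and the static response $\bL_1[1]$. By Lemma~\ref{lem}, we can choose regular blocks so that the entry and the exit each have zero static response, and the total holonomy is $G$. The equatorial part has holonomy $(-1)^{(\kappa-1)w}$, so two choices of blocks cover all $M$. The length is thus at most $2\pi w$ plus a constant.

Parametrize the loop smoothly by $\tau\in[-1,2\pi+1]$, with $\de\Phi/\de\tau=w$ on the equatorial part $0\leq\tau\leq2\pi$. Define time by $t=\chi_h(\tau)$. Here the $\chi_h$, $h>0$, are increasing diffeomorphisms onto $[0,2\pi]$ that converge uniformly to $\chi_0(\tau)=\min(\max(\tau,0),2\pi)$ as $h\to0$. For every $h\geq0$ the response is given by
\[
\theta\mapsto\gamma\int\theta(\chi_h(\tau))\,\sin\Theta\,\N\,\de\Phi .
\]
At $h=0$ it vanishes on $V_M$. Indeed, the entry and the exit see constant noise, while on the equator $\N=(\e^{i\lambda\tau},0)$, up to a fixed rotation that we suppress.

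\emph{Step 2: corrections.} We vary the exit block within its family. We also vary the equatorial part by $\delta\Theta=u(\tau)$ and $\delta\Phi=\phi(\tau)$, both compactly supported in $(0,2\pi)$. We claim that, at $h=0$, these variations move the pair (holonomy, response on $V_M$) in all directions.

The exit block moves the holonomy freely, and independently adds to the response any functional $\theta\mapsto\theta(0)\mathbf{v}$. A covector annihilating all variations thus has no holonomy component. It is given by an $\mathbb{R}^3$-valued trigonometric polynomial $\mathbf{P}$ of degree at most $M$, with $\mathbf{P}(0)=0$. Under $u$ and $\phi$ the exit still contributes zero, so
\[
\delta\int_0^{2\pi}\mathbf{P}\cdot\N\,\sin\Theta\,\frac{\de\Phi}{\de\tau}\,\de\tau=0 .
\]

Under $\phi$, the vector $\N\,\de\Phi/\de\tau$ changes by $\de(\phi\N)/\de\tau$. Hence $\dot{\mathbf{P}}\cdot\N=0$, which says that $\overline{\dot P^\perp}\e^{i\lambda\tau}$ has zero real part. This function has only positive frequencies, so it vanishes. Together with $\mathbf{P}(0)=0$, this gives $P^\perp=0$.

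Under $u$, the factor $\sin\Theta$ is stationary. By~(\ref{flow}), with $\E=(0,-1)$,
\[
\delta N^\parallel(\tau)=-\kappa u(\tau)+2\gamma w\int_0^\tau u(\tau')\sin\lambda(\tau-\tau')\,\de\tau' .
\]
Since $u$ is arbitrary,
\[
\kappa P^\parallel(\tau')=2\gamma w\int_{\tau'}^{2\pi}P^\parallel(\tau)\sin\lambda(\tau-\tau')\,\de\tau .
\]
This is a homogeneous Volterra equation of the second kind, so $P^\parallel=0$. The claim follows.

\emph{Step 3: a true clock.} Select finitely many variations for which the derivative in Step~2 is invertible. As functions of these parameters, the holonomy and the response converge in $C^1$ as $h\to0$. For small $h>0$ there are therefore parameter values, tending to zero with $h$, that give holonomy $G$ and zero response on $V_M$. For $h$ small enough, the corrected loop is forward and its length has changed by less than $1$.
\end{pf}

\subsection{The speed of an immune loop}

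\noindent
The loops just constructed run through their entry and exit quickly. Adiabaticity limits the peak speed of the field, so we need to control that too. Theorem~\ref{thm:lower} shows that, for polar noise and forward loops, it must grow at least linearly with $M$. Linear growth is enough.

\begin{theorem}
\label{thm:speed}
Fix a non-rigid noise model and a gate $G$. There is a constant $C_2$ such that, for every $M$, some $(V_M,1)$-immune uniform precession has holonomy $G$ and satisfies $\max_t|\dot\n|\leq C_2(M+1)$.
\end{theorem}

\begin{pf}
Take $p=1$ in Lemma~\ref{lem}. A regular idle block, with $q$ turns, belongs to a smooth family $B_c$ with holonomy $1$ and static response $c$. Here $c$ is any $3\times d$ matrix with $|c|\leq c_*$. Choose also a block with the constant jet $G$, having $\nu q$ turns.

Use $K$ slots of duration $h=2\pi/K$, with $K\geq2\nu(2M+1)$. Run $B_{c_k}$ in slot $k$, for $0\leq k<K-\nu$, and the gate block in the last $\nu$ slots. The holonomy is $G$ for every choice of $\mathbf{c}=(c_k)$, and the speed is $O(K)$. Below, $C$ denotes constants independent of $M$ and $K$.

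We regard the response as a functional $R(\mathbf{c})$ on $3\times d$ matrix trigonometric polynomials $P$ of degree at most $M$, with the $L^2$ norm. All blocks before the gate have holonomy $1$. By~(\ref{L1}), slot $k$ therefore contributes
\[
\int_0^1\big\langle f_{c_k}(\tau),P(kh+\tau h)\big\rangle\,\de\tau,\qquad\text{where }\int_0^1f_c\,\de\tau=c ,
\]
and the kernel $f_c$ is smooth in $(c,\tau)$. Write
\[
R(\mathbf{c})=R(0)+\mathcal{L}\mathbf{c}+\mathcal{R}(\mathbf{c}),\qquad
(\mathcal{L}\mathbf{c})[P]=\sum_{k<K-\nu}\langle c_k,P(kh)\rangle .
\]
We estimate the three terms, using the $\ell^2$ norm for $\mathbf{c}$ and the inequality $\|\dot P\|\leq M\|P\|$.

First, if all $K$ slots held $B_0$, the response would vanish. This is because $\sum_{k<K}P(kh+\tau h)$ is independent of $\tau$, and $f_0$ has zero integral. So $R(0)$ is the contribution of the gate block minus those of $\nu$ idle blocks. All these kernels have zero integral, which gives
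\[
|R(0)[P]|\leq C\int_{2\pi-\nu h}^{2\pi}|\dot P|\,\de t\leq Ch^{1/2}M\|P\| .
\]

Second, $\mathcal{R}(0)=0$, and by the Cauchy-Schwarz inequality
\[
\big|(\mathcal{R}(\mathbf{c})-\mathcal{R}(\mathbf{c}'))[P]\big|\leq C\sum_k|c_k-c_k'|\int_{kh}^{kh+h}|\dot P|\,\de t
\leq Ch^{1/2}M\|\mathbf{c}-\mathbf{c}'\|\,\|P\| .
\]

Third, discrete orthogonality gives $h\sum_{k<K}|P(kh)|^2=\|P\|^2$, and each term obeys $h|P(kh)|^2\leq(2M+1)\|P\|^2/K$. Omitting $\nu$ terms leaves at least $\|P\|^2/2$. Hence $\mathcal{L}$ has a right inverse $\mathcal{L}^+$ of norm at most $(2h)^{1/2}$.

The map $\mathbf{c}\mapsto-\mathcal{L}^+(R(0)+\mathcal{R}(\mathbf{c}))$ therefore has Lipschitz constant at most $ChM$, and its value at $0$ has norm at most $ChM$. If $K$ is a sufficiently large fixed multiple of $M+1$, it is a contraction of the ball $\|\mathbf{c}\|\leq c_*$. Its fixed point satisfies $R(\mathbf{c})=0$.
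\end{pf}

The field thus needs to move only a fixed factor faster than the fastest noise it cancels.

\subsection{Other hamiltonians}

\noindent
The all-order construction uses little about the quadrupole. Consider any smooth Wilczek-Zee connection on a connected parameter manifold. Assume that its holonomy group $\Gamma$ is compact and connected, with simple Lie algebra $\mathfrak{k}$; an example is $SU(D)$. Let $\Psi$ be a smooth family of distortions of the manifold. Call a direction $x\neq0$ \emph{rigid} if there is a fixed $s\in\mathfrak{k}$ such that
\begin{equation}
\label{rigid}
\partial_\epsilon U[C,\epsilon x]\big|_{\epsilon=0}=\big[s,U[C]\big]\qquad\text{for all loops }C .
\end{equation}
Such a direction evidently prevents the protection of any gate that does not commute with $s$.

\begin{theorem}
If no direction is rigid, then for $V$ and $p$ as in Theorem~\ref{thm:main}, every $G\in\Gamma$ is the holonomy of a smooth $(V,p)$-immune loop.
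\end{theorem}

\begin{pf}
Let blocks be all smooth based loops that are stationary near their ends. Allow all variations supported away from the ends, and give each block one slot. We go through the proof of Lemma~\ref{lem}. Step~1 is unchanged.

In Step~2, the constant terms of $W$ fill $\mathfrak{k}$, because the transported curvatures span the holonomy algebra (Ambrose-Singer theorem~\cite{AS}). The adjoint representation of $\mathfrak{k}$ is absolutely irreducible, and its derivations are inner. So if $Z$ is proper, there are $x\neq0$ and $s\in\mathfrak{k}$ such that the restriction of $W$ to the line $\epsilon x$ is $\e^{\epsilon s}\mathfrak{k}\,\e^{-\epsilon s}$, modulo $\epsilon^2$. Write
\[
\e^{-\epsilon s}U[B,\epsilon x]\,\e^{\epsilon s}=U[B](1+\epsilon y)+O(\epsilon^2),\qquad y\in\mathfrak{k}.
\]
Since $\Ad_{g(B)}$ preserves $W$, the element $y$ commutes with $\mathfrak{k}$, and so $y=0$. This is~(\ref{rigid}), which is excluded. As $[\mathfrak{k},\mathfrak{k}]=\mathfrak{k}$, we conclude as before that a regular block exists.

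In Step~3, a regular block followed by its reverse is regular and has jet $1$. Thus $1\in S$ and $S=\G$. The proof of Theorem~\ref{thm:main}(a) now applies with $\mathfrak{k}$ in place of $\su$.
\end{pf}

\section{Concluding remarks}
\label{sec:concl}

\noindent
The $m=2$ anomaly of~\cite{ACG} has a geometric cause. The transported field direction moves $j+\frac12$ times faster than the field, and a short loop cannot make it oscillate fast enough to average out many harmonics. Longer loops can. For forward loops under polar noise, each further harmonic costs, asymptotically, a length $2\pi/(j+\frac12)$, for every gate. With suitable nutation, any finite set of harmonics can be cancelled to any order, unless the noise includes rigid rotations.

These results have limits. They concern the adiabatic holonomy, and say nothing about leakage at finite speed. The loops are obtained by inverse function and fixed point arguments, so they are not given in closed form, and we have not estimated $C_1$ or $C_2$. By the sum rule~(\ref{sumrule}), the sensitivity removed from low harmonics reappears above the cutoff, so the method suits noise whose spectrum falls off rapidly.

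Two questions seem natural. The first is how the length of a $(V_M,p)$-immune loop grows with $M$ when $p\geq2$; we have proved existence, and for polar noise the lower bound~(\ref{lower}), but no upper bound. The second is whether loops that reverse their sense of precession, to which Theorem~\ref{thm:lower} does not apply, can achieve first-order immunity with a speed that grows more slowly than $M$.

\section*{Data Availability}

\noindent
All results are analytical, and no data were generated.

\end{document}
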